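# The quantum Wong–Zakai theorem at arbitrary scattering strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gough's quantum Wong–Zakai theorem asserts that a Schrödinger evolution driven by $N$ channels of coloured Bose noise converges in matrix elements to the solution of a quantum Stratonovich equation, provided the scattering term is small. We prove strong convergence for every $N$, with the optimal rate $\sqrt\varepsilon$ in the correlation time. Smallness is needed only at frequencies where the spectral density degenerates, and the resulting threshold is sharp. Beyond the threshold, the only possible obstruction is a two-boson bound state of zero energy, and convergence holds for generic coefficients of any size. For scalar scattering coefficients we give a necessary and sufficient condition. The obstruction does occur, so the unconditional one-channel theorem of Bouten, Gohm, Gough and Nurdin does not extend to two channels.

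## 1. Setting and previous results

Let $\mathfrak h$ be a separable Hilbert space, $\mathfrak K=L^2(\mathbb R;\mathbb C^N)$, and $\mathcal H=\mathfrak h\otimes\Gamma(\mathfrak K)=\bigoplus_n\mathcal H_n$, where $\Gamma(\mathfrak K)$ is the Bose Fock space. We write $\Omega$ for the vacuum, $e(f)$ for exponential vectors and $\mathcal N$ for the number operator. Repeated indices $j,k,l,m$ are summed over $1,\dots,N$, and repeated indices $\alpha,\beta$ over $0,\dots,N$. Inner products are antilinear on the left, and $\hat g(\omega)=\int e^{i\omega x}g(x)\,dx$.

**Coloured noise.** A *filter* is a function $g\in L^2(\mathbb R;M_N(\mathbb C))$ with $\hat g$ bounded. Let $F$ be convolution by $g$, a bounded operator on $\mathfrak K$. Put
$$\varphi_{j,t}(x)=g(x-t)e_j,\qquad \varphi_j=\varphi_{j,0},\qquad a_j(t)=a(\varphi_{j,t}),\qquad a_0(t)=1 .$$
The correlation function is $C_{jk}(t-s)=\langle\varphi_{j,t},\varphi_{k,s}\rangle$, and the spectral density is $\rho=\hat C=\hat g^*\hat g$. Let $\kappa$ be the Fourier transform of $C1_{(0,\infty)}$, so that $\kappa+\kappa^*=\rho$.

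Let $\mathbf E=(E_{\alpha\beta})$ be a self-adjoint matrix of bounded operators on $\mathfrak h$, with *scattering block* $\mathsf E=(E_{jk})$. Define $U^g_t$ by
$$\dot U^g_t=-iH(t)U^g_t,\qquad U_0^g=1,\qquad H(t)=E_{\alpha\beta}\,a_\alpha^\dagger(t)a_\beta(t).$$

**The Stratonovich equation.** Let $V\in M_N(\mathbb C)$ satisfy $V+V^*=1$, and put $\mathbf V=0\oplus V$. Following [7], the Stratonovich equation with coefficients $-i\mathbf E$ is the Hudson–Parthasarathy equation
$$dU_t=G_{\alpha\beta}U_t\,dA_t^{\alpha\beta},\qquad U_0=1,\qquad\text{where }\ \mathbf G=-i\mathbf E(1+\mathbf{VG}).\tag{1}$$
The matrix $\mathbf G$ always exists and $U_t$ is unitary (Section 3).

**The Markov limit.** Put $g_\varepsilon(x)=\varepsilon^{-1}g(x/\varepsilon)$ and $U^\varepsilon=U^{g_\varepsilon}$. We use two hypotheses on $g$.

* **(I)** $C$ is integrable, and $\hat g(\omega)\to1$ as $\omega\to0$.
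* **(II)** $\int\|\hat g(\omega)-1\|^2\omega^{-2}\,d\omega<\infty$.

Under either one we take $V=\lim_{t\to\infty}\int_0^tC$. Hypothesis (I) covers every continuous integrable correlation function with $\int C=1$: take $\hat g=\rho^{1/2}$. Both hypotheses hold if $\int g=1$ and $\int(1+|x|)\|g(x)\|\,dx<\infty$. The sharp cutoff $\hat g=1_{[-1,1]}$ satisfies (II).

The question is whether
$$\lim_{\varepsilon\to0}\ \sup_{0\le t\le T}\|(U_t^\varepsilon-U_t)\psi\|=0\qquad\text{for all }\psi\in\mathcal H,\ T<\infty.\tag{WZ}$$
By unitarity and strong continuity, (WZ) implies the same convergence for the adjoints and for the Heisenberg flows $U_t^{\varepsilon*}XU_t^\varepsilon$, for every bounded $X$.

**Previous results.**

* Without scattering, Accardi, Frigerio and Lu [1] proved convergence of matrix elements, and Dereziński and De Roeck [5] proved strong convergence. Reese [13] treats more general driving processes in the diffusive scaling. Chebotarev [4] treated commuting coefficients.
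* Gough [6] proved convergence of matrix elements for $N=1$ when $\|\mathsf E\|\int_0^\infty|C|<1$. The main theorem of [7] states this for all $N$ under the condition $\|V\mathsf E\|<1$.
* Bouten, Gohm, Gough and Nurdin [2] proved (WZ) without smallness for $N=1$ and $0\le g\in C_c^\infty$. Their theorem gives no rate. See also von Waldenfels [16].
* For the special noises produced by damped oscillators, the limit is an adiabatic elimination. Convergence is proved in [8, 3, 9], and error bounds are given in [15].

## 2. Results

The first result is a non-asymptotic estimate. It applies to arbitrary families of filters, not only to rescalings of one filter.

**Theorem 1.** Let $g$ be a filter and $V+V^*=1$. Suppose that for some $M<\infty$, some $\theta\in[0,1)$ and almost all $\omega$,
$$\|\kappa(\omega)\|\le M,\qquad \|\mathsf E\|^2\kappa(\omega)^*\kappa(\omega)\le\theta^2+M\rho(\omega).\tag{S}$$
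Then for unit vectors $u\in\mathfrak h$ and $f\in C_c^\infty(\mathbb R;\mathbb C^N)$,
$$\sup_{0\le t\le T}\|(U_t^g-U_t)\,u\otimes e(f)\|\le c\,\Delta,\qquad \Delta^2=\int\frac{\|\hat g(\omega)-1\|^2+\|\kappa(\omega)-V\|^2}{1+\omega^2}\,d\omega .$$
The constant $c$ depends only on $N,T,f,\|\mathbf E\|,\|V\|,M,\theta$.

Under (I), define
$$\gamma=\sup\{|\kappa(\omega)x|:\ \omega\in\mathbb R,\ x\in\mathbb C^N,\ |x|=1,\ \rho(\omega)x=0\},\qquad \sup\emptyset=0 .$$
Always $\gamma\le\int_0^\infty\|C\|$.

**Corollary 2.** Assume (I) and $\gamma\|\mathsf E\|<1$. Then (WZ) holds. In particular, if $\rho(\omega)$ is invertible for every $\omega$, then (WZ) holds for every $\mathbf E$.

If (II) also holds, the error on the vectors $u\otimes e(f)$ above is $O(\sqrt\varepsilon)$. For each such filter there are coefficients for which this order is attained.

For general $\mathbf E$ we need a two-particle operator. Let $\mathsf p=i\,d/dx$ on $\mathfrak K$, and let
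$$h_2=d\Gamma(\mathsf p)+E_{jk}\,a^\dagger(\varphi_j)a(\varphi_k)\quad\text{on }\mathcal H_2 .$$
It is self-adjoint, since the second term is bounded. Let $P_0$ be the projection onto $\ker h_2$. Put
$$R(t)=V-\int_0^tC\quad(t\ge0),\qquad B^z_\alpha=G_{\alpha0}+G_{\alpha k}z_k\quad(z\in\mathbb C^N).$$
Under (II) we have $R\in L^2(0,\infty)$ (Section 3). Since $F$ is bounded, $r_{jkl}=\int_0^\infty R_{jk}(\tau)\varphi_{l,-\tau}\,d\tau$ then converges in $\mathfrak K$ as an improper integral. Define $\chi^z:\mathfrak h\to\mathcal H_2$ by
$$\chi^zv=E_{mj}[B^z_l,B^z_k]\,v\otimes a^\dagger(\varphi_m)a^\dagger(r_{jkl})\Omega .\tag{2}$$

**Theorem 3.** Assume (II), and let $\mathbf E$ be arbitrary. If $P_0\chi^z=0$ for all $z$, then (WZ) holds. In particular:

1. (WZ) holds if $0$ is not an eigenvalue of $h_2$.
2. (WZ) holds if $N=1$.
3. For any $\mathbf E$, (WZ) holds with $\mathsf E$ replaced by $\mathsf E+s1$, for all but countably many $s\in\mathbb R$.

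Part 2 extends the theorem of [2] to all filters satisfying (II).

Suppose now that the $E_{jk}$ are scalars, while $E_{j0}$ and $E_{00}$ remain operators. Put $h_1=\mathsf p+E_{jk}|\varphi_j\rangle\langle\varphi_k|$ on $\mathfrak K$, and $\ell_b=\langle b,\varphi_j\rangle E_{j0}$ for $b\in\mathfrak K$.

**Theorem 4.** Assume (II) and that the $E_{jk}$ are scalars. Then $0$ is not an eigenvalue of $h_1$, and (WZ) holds **if and only if** $[\ell_b,\ell_{\tilde b}]=0$ for all unit vectors $b,\tilde b$ such that $h_1b=\nu b$ and $h_1\tilde b=-\nu\tilde b$ for some $\nu$. For any such pair and any $u\in\mathfrak h$,
$$\liminf_{t\downarrow0}\ \frac1t\,\liminf_{\varepsilon\to0}\|(U_t^\varepsilon-U_t)\,u\otimes\Omega\|\ \ge\ \frac{\|[\ell_b,\ell_{\tilde b}]u\|}{|\nu|}.\tag{3}$$

**Corollary 5.** Let $N=2$, $g=g_0\cdot1$ with $g_0$ real, $\mathsf E=\operatorname{diag}(\lambda,-\lambda)$ with $\lambda\in\mathbb R$, and $[E_{10},E_{20}]\ne0$. For example, $E_{10}$ and $E_{20}$ may be two different Pauli matrices.

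1. For the moving average $g_0=1_{[0,1]}$ we have $\gamma=1/(2\pi)$, and (WZ) fails at $\lambda=2\pi$. Thus the threshold in Corollary 2 is sharp.
2. There are filters $g_0\in C_c^\infty(0,\infty)$ with $\int g_0=1$ and $V=\frac12$, and arbitrarily small $|\lambda|$, for which even convergence of matrix elements fails.
3. For the sharp cutoff $\hat g_0=1_{[-1,1]}$, (WZ) fails for every $\lambda\ne0$.

By part 2, the condition $\|V\mathsf E\|<1$ in the theorem of [7] is not sufficient as stated. Step 5 of the proof there bounds integrals of $|C|$ in terms of $V$, which is not valid when $C$ changes sign. The theorem of [6] is unaffected. Corollary 2 both corrects and strengthens the multichannel statement.

For operator-valued $\mathsf E$ we claim only sufficiency in Theorem 3. We do not identify the limiting dynamics when (WZ) fails.

**Sources of the methods.** Our approximate solution is a time-dependent version of the second-quantised convolution used in [2]. The Volterra estimate in Lemma 7 uses the mixed small-gain and passivity idea of control theory [10]. The correctors in Sections 6 and 7 follow the perturbed test function method of Kurtz [12]. Commutator corrections to classical Wong–Zakai limits are known for specially designed approximations [14]. Here the noise is an ordinary mollification, and the correction is produced by the scattering term.

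## 3. Preliminaries

**The limit equation.** We have $\operatorname{Re}V^{-1}=\frac12V^{-1}(V^{-1})^*>0$, so $1+i\mathsf EV=(V^{-1}+i\mathsf E)V$ is invertible. Hence the block-triangular matrix $1+i\mathbf{EV}$ is invertible, and $\mathbf G=-i(1+i\mathbf{EV})^{-1}\mathbf E$. Its norm is bounded in terms of $\|\mathbf E\|$ and $\|V\|$.

We also have $\mathbf G=-i(1+\mathbf{GV})\mathbf E$. So both $(1+\mathbf{VG})^*\mathbf G$ and $\mathbf G(1+\mathbf{GV})^*$ are skew-adjoint. With $\mathbf P=\mathbf V+\mathbf V^*=0\oplus1$, this reads
$$\mathbf G+\mathbf G^*+\mathbf G^*\mathbf{PG}=0=\mathbf G+\mathbf G^*+\mathbf{GPG}^* .$$
By [11], (1) has a unique solution, which is unitary and strongly continuous. From (1),
$$B^z_\alpha=-iE_{\alpha0}-iE_{\alpha j}(z_j+V_{jk}B^z_k).\tag{4}$$

**Consequences of (II).** The function $(\rho-1)/(i\omega)$ is square integrable, so it is the Fourier transform of some $K\in L^2$ with $K'=\delta_0-C$. Since $C\in L^2$, the function $K$ is in $H^1$ on each half-line, vanishes at infinity, and jumps by $1$ at the origin. Therefore $V=K(0+)$ exists, $K(0-)=-V^*$, $V+V^*=1$, and $R=K|_{(0,\infty)}\in H^1(0,\infty)$. Extending $R$ by zero and integrating by parts gives $\kappa-V=i\omega\hat R$.

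**A test space.** For $q\ge1$ put $\|\xi\|_q=\|q^{\mathcal N}\xi\|$. Let $\mathcal S$ be the Fréchet space on which all these norms are finite. It contains every $u\otimes e(f)$, and $\|a^\#(\phi)\xi\|_q\le q\|\phi\|\|\xi\|_{2q}$.

Define $I_n(\phi_1\otimes\dots\otimes\phi_n\otimes\xi)=a^\dagger(\phi_1)\cdots a^\dagger(\phi_n)\xi$. On $\mathfrak K^{\otimes n}\otimes\mathcal H_d$ this is $\sqrt{(n+d)!/d!}$ times symmetrisation. Since $(n+d)!/d!\le n!\,2^{n+d}$,
$$\|I_nk\|_q\le(2q)^n\sqrt{n!}\;\|(1\otimes(2q)^{\mathcal N})k\| .\tag{5}$$
The case $n=1$ gives
$$\Big\|\int a_l^\dagger(r)\xi_l(r)\,dr\Big\|_q\le2q\|F\|\Big(\sum_l\int\|\xi_l(r)\|_{2q}^2\,dr\Big)^{1/2}.\tag{6}$$

**The propagator.** The number-preserving part of $H(t)$ is bounded and norm continuous on each $\mathcal H_n$, so it has a number-preserving unitary propagator. In the corresponding interaction picture, the $d$-th Dyson term of the remaining part maps $\mathcal H_n$ into $\mathcal H_0\oplus\dots\oplus\mathcal H_{n+d}$. On bounded time intervals its norm is at most
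$$c^d\sqrt{(n+d)!/n!}\,\big/\,d!\ \le\ c^d2^{(n+d)/2}/\sqrt{d!}.$$
So the series converges in $\mathcal S$, forwards and backwards in time. It defines $U_t^g$, which preserves $\mathcal S$ and is unitary because $H(t)$ is symmetric.

Write $\mathcal D=\partial_t+iH(t)$. For $w\in C^1([0,T];\mathcal S)$ we have Duhamel's formula
$$U_t^{g*}w_t-w_0=\int_0^tU_s^{g*}\,\mathcal Dw_s\,ds .\tag{7}$$

## 4. An approximate solution

Fix $T$, a unit vector $u$ and $f\in C_c^\infty$. Put $\psi_t=U_t\,u\otimes e(f)$ and $B_\alpha(t)=B_\alpha^{f(t)}$.

For vectors, $\xi=O(\delta)$ means $\|\xi\|_q\le c\delta$ for every $q$. Here $c$ depends only on $q,N,T,f,\|\mathbf E\|,\|V\|$ and an upper bound for $\|F\|$. For operators on $\mathfrak h$ the notation refers to the operator norm.

Let $S_{t,s}$ be the propagator generated by $B_0(t)$ on $\mathfrak h$. Let $k_n^{t,s}$ be the symmetric operator-valued kernel, supported in $[s,t]^n$, whose $(j_1,\dots,j_n)$ component for $s_1<\dots<s_n$ is
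$$S_{t,s_n}B_{j_n}(s_n)S_{s_n,s_{n-1}}\cdots B_{j_1}(s_1)S_{s_1,s}.$$
The propagator generated by $A(t)=a_\alpha^\dagger(t)B_\alpha(t)$ is given by the Dyson series
$$W_{t,s}\xi=\sum_{n\ge0}\frac1{n!}I_n\big(F^{\otimes n}k_n^{t,s}\xi\big).\tag{8}$$
By (5), the $n$-th term has $q$-norm at most $c^{n+1}(t-s)^{n/2}\|\xi\|_{2q}/\sqrt{n!}$. Hence
$$\|W_{t,s}\xi\|_q\le c\|\xi\|_{2q},\qquad\|(W_{t,s}-1)\xi\|_q\le c\,(t-s)^{1/2}\|\xi\|_{2q}.\tag{9}$$
Also, $W_{t,s}$ commutes with all creation operators. Define
$$\Psi_t=W_{t,0}\psi_0,\qquad \eta_j(t)=\big(a_j(t)-f_j(t)-V_{jk}B_k(t)\big)\Psi_t,$$
$$\sigma(t)=|(F^*f)(t)-f(t)|+\|R(t)\|+\int_0^T\|R\|,\qquad \Delta_0^2=\int\frac{\|\hat g(\omega)-1\|^2}{1+\omega^2}\,d\omega .$$

**Lemma 6.** For $0\le t\le T$ we have $\Psi_t-\psi_t=O(\Delta_0)$, and
$$\mathcal D\Psi_t=i\,a_\alpha^\dagger(t)E_{\alpha j}\,\eta_j(t),\tag{10}$$
$$\eta_j(t)=\int_0^tR_{jk}(t-r)\,a_l^\dagger(r)\,W_{t,r}[B_l(r),B_k(r)]\Psi_r\,dr+O(\sigma(t)).\tag{11}$$

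*Proof.* By (1), $\langle v\otimes e(\phi),\psi_t\rangle=e^{\langle\phi,f\rangle}\langle v,X_tu\rangle$, where $X_0=1$ and $\dot X_t=(B_0(t)+\overline{\phi_j(t)}B_j(t))X_t$. Expanding $X_t$ around $S_{t,0}$ shows that $\psi_t$ is the series (8) for $\Psi_t$ with $F$ replaced by $1$.

Fix all variables of $k_n^{t,0}$ but one. In the remaining variable the kernel is $C^1$ on each of at most $n$ intervals, and it and its derivative are bounded by $c^n$. Its Fourier transform in that variable is therefore bounded by $c^n/(1+|\omega|)$, with a larger $c$. Telescoping $F^{\otimes n}-1$ and using Plancherel's theorem and (5), we get $\|\Psi_t-\psi_t\|_q\le\sum_{n\ge1}c^n\Delta_0/\sqrt{n!}$. This is the first claim.

Substituting $a_j(t)\Psi_t=(f_j+V_{jk}B_k)\Psi_t+\eta_j$ in $H(t)\Psi_t$ and using (4) gives
$$iH(t)\Psi_t=-A(t)\Psi_t+i\,a_\alpha^\dagger(t)E_{\alpha j}\eta_j .$$
Since $\dot\Psi_t=A(t)\Psi_t$, this is (10).

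For (11), fix $t$ and $j$. For $0\le r\le t$ put
$$D(r)=\int_0^rC_{jk}(t-s)B_k(s)\,ds,\qquad Y_r=\big(a_j(t)-(F^*f)_j(t)-D(r)\big)\Psi_r .$$
Then $Y_0=0$. Since $[a_j(t),A(r)]=D'(r)$, we have $\dot Y_r=A(r)Y_r+[A(r),D(r)]\Psi_r$. Thus
$$Y_t=\int_0^tW_{t,r}\big([B_0(r),D(r)]+a_l^\dagger(r)[B_l(r),D(r)]\big)\Psi_r\,dr .$$
Integration by parts, using $\partial_sR(t-s)=C(t-s)$, gives
$$D(r)=R_{jk}(t-r)B_k(r)+O(\sigma(t)).$$
At $r=t$ this shows $\eta_j(t)=Y_t+O(\sigma(t))$, because $R(0)=V$. In the formula for $Y_t$, the term containing $B_0$ is $O(\sigma(t))$ by (9). In the other term, replacing $D(r)$ by $R_{jk}(t-r)B_k(r)$ costs $O(\sigma(t))$ by (6) and (9). ∎

For $g_\varepsilon$ under (II), the integral in (11) is $O(\sqrt\varepsilon)$, while $a_j^\dagger(t)$ has size $\varepsilon^{-1/2}$. So when the $B_k$ do not commute, the residual (10) need not tend to zero. The next two sections control its effect in two different ways.

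## 5. Stability, and proofs of Theorem 1 and Corollary 2

**Lemma 7.** Assume (S). Let $\xi_0,\dots,\xi_N:[0,T]\to\mathcal S$ be continuous, and let $w=w[\xi]$ solve $\mathcal Dw_t=a_\alpha^\dagger(t)\xi_\alpha(t)$ with $w_0=0$. Then
$$\sup_{t\le T}\|w_t\|\le c\Big(\sum_\alpha\int_0^T\|2^{\mathcal N}\xi_\alpha(t)\|^2dt\Big)^{1/2},$$
where $c$ depends only on $T,\|\mathbf E\|,M,\theta$.

*Proof.* Norms of functions of time are $L^2(0,T)$ norms. Put $Q=\sup_t\|w_t\|$ and $x_j(t)=U_t^{g*}a_j(t)w_t$. Since $\frac d{dt}\|w_t\|^2=2\operatorname{Re}\langle a_\alpha(t)w_t,\xi_\alpha(t)\rangle$,
$$Q^2\le2\|\xi\|\,(\sqrt T\,Q+\|x\|).\tag{12}$$

*Step 1: a Volterra equation.* For fixed $t$, apply $\mathcal D$ in the variable $s$. The commutation relations give
$$\mathcal D\big(a_j(t)w_s\big)=a_\alpha^\dagger(s)\,a_j(t)\xi_\alpha(s)+C_{jk}(t-s)\big(\xi_k(s)-iE_{k\beta}a_\beta(s)w_s\big).$$
Define
$$x^0_j(t)=U_t^{g*}\,w[a_j(t)\xi]_t,\qquad y_k(s)=U_s^{g*}\big(\xi_k(s)-iE_{k\beta}a_\beta(s)w_s\big),$$
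and $(\mathcal Ky)(t)=\int_0^tC(t-s)y(s)\,ds$. By (7), $x=x^0+\mathcal Ky$.

Let $\mathcal E$ be multiplication by $U_s^{g*}\mathsf EU_s^g$ on $L^2(0,T;\mathcal H^N)$. It is self-adjoint, with norm $\|\mathsf E\|$. Substituting $x=x^0+\mathcal Ky$ in the definition of $y$ gives
$$y=y^0-i\mathcal E\mathcal Ky,\qquad\text{with}\quad\|y^0\|\le c\,(\|\xi\|+Q+\|x^0\|).\tag{13}$$

*Step 2: bounding its solution.* Extend $y$ by zero. Plancherel's theorem, (S) and $\kappa+\kappa^*=\rho$ give $\|\mathcal K\|\le M$ and
$$\|\mathsf E\|^2\|\mathcal Ky\|^2\le\theta^2\|y\|^2+2M\operatorname{Re}\langle y,\mathcal Ky\rangle .$$
Since $\mathcal E$ is self-adjoint, (13) gives $\operatorname{Re}\langle y,\mathcal Ky\rangle=\operatorname{Re}\langle y^0,\mathcal Ky\rangle\le M\|y^0\|\|y\|$. Therefore
$$\|y\|\le\|y^0\|+\theta\|y\|+M\sqrt{2\|y^0\|\|y\|}.$$
As $\theta<1$, it follows that $\|y\|\le c\|y^0\|$, and so $\|x\|\le c(\|\xi\|+Q+\|x^0\|)$. Inserting this in (12) and absorbing $Q$, we obtain
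$$Q^2\le c_1\big(\|\xi\|^2+\|\xi\|\|x^0\|\big).\tag{14}$$

*Step 3: induction on the particle number.* Put $c_2=\max(\sqrt{c_1},c_1\|F\|)$, and note that $\|F\|^2\le2M$. We claim that $Q\le c_2\sqrt{n+1}\,\|\xi\|$ whenever all $\xi_\alpha$ take values in $\mathcal H_n$.

For $n=0$ we have $x^0=0$, and (14) gives the claim. For $n\ge1$, the source $a_j(t)\xi$ takes values in $\mathcal H_{n-1}$. Moreover, for $v\in\mathcal H_n$,
$$\sum_j\int_{\mathbb R}\|a_j(t)v\|^2dt=\langle v,d\Gamma(FF^*)v\rangle\le n\|F\|^2\|v\|^2 .$$
The induction hypothesis then gives $\|x^0\|\le c_2n\|F\|\|\xi\|$. By (14),
$$Q^2\le(c_1+c_1c_2\|F\|n)\|\xi\|^2\le c_2^2(n+1)\|\xi\|^2 .$$
Finally, decompose a general $\xi$ by particle number, sum these bounds, and apply Cauchy–Schwarz. ∎

**Proof of Theorem 1.** Since $|\hat f(\omega)|\le c/(1+|\omega|)$, we have $\|F^*f-f\|\le c\Delta$. On $[0,T]$, the function $R$ is the result of applying the Fourier multiplier $V-\kappa$ to $1_{[0,T]}$. Hence $\|R\|_{L^2(0,T)}\le c\Delta$.

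By (11), (6) and (9), it follows that $\int_0^T\|2^{\mathcal N}\eta_j(t)\|^2dt\le c\Delta^2$. By (10), Lemma 7 applies to $w_t=\Psi_t-U_t^g\psi_0$ and gives $\sup_t\|w_t\|\le c\Delta$. Lemma 6 gives $\sup_t\|\Psi_t-\psi_t\|\le c\Delta$. ∎

**Proof of Corollary 2.** Choose $\theta$ with $\gamma\|\mathsf E\|<\theta<1$. The functions $\kappa$ and $\rho$ are continuous and vanish at infinity. So the set
$$\{(\omega,x):\ |x|=1,\ \|\mathsf E\|\,|\kappa(\omega)x|\ge\theta\}$$
is compact. On it $\langle x,\rho(\omega)x\rangle>0$, by the definition of $\gamma$. Hence (S) holds for large $M$.

Passing to $g_\varepsilon$ replaces $\omega$ by $\varepsilon\omega$ in $\hat g$, $\rho$ and $\kappa$. So (S) holds with the same constants, and $\Delta\to0$ by dominated convergence. The vectors $u\otimes e(f)$ are total and all the evolutions are unitary, so (WZ) follows. Under (II),
$$\Delta^2\le\varepsilon\int\big(\|\hat g(\omega)-1\|^2\omega^{-2}+\|\hat R(\omega)\|^2\big)\,d\omega=O(\varepsilon).$$

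For optimality, take $\mathfrak h=\mathbb C$, $E_{10}=E_{01}=1$, and all other coefficients zero. Let $t>0$ and $\phi=1_{[0,t]}e_1$. Up to phases, $U_t^\varepsilon\Omega$ and $U_t\Omega$ are the normalised coherent vectors of $-ig_\varepsilon*\phi$ and $-i\phi$. Their squared distance is at least $2(1-e^{-d_\varepsilon/2})$, where
$$d_\varepsilon=\|g_\varepsilon*\phi-\phi\|^2=\frac\varepsilon\pi\int|(\hat g(\omega)-1)e_1|^2\,\frac{1-\cos(\omega t/\varepsilon)}{\omega^2}\,d\omega .$$
By the Riemann–Lebesgue lemma, $d_\varepsilon/\varepsilon$ converges. The limit is positive because $\hat g\in L^2$. ∎

## 6. Proof of Theorem 3

In this section and the next, $a_j(t),\mathcal D,W,\Psi,\eta,\sigma$ are built from $g_\varepsilon$, with $\varepsilon\le1$. The symbols $\varphi,C,R,r_{jkl}$ refer to the unscaled filter $g$. Constants may now depend on $g$, but not on $\varepsilon$. We write $\xi_t=o_1(\varepsilon^p)$ if $\int_0^T\|\xi_t\|_q\,dt=o(\varepsilon^p)$ for every $q$.

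By (II) and Lemma 6, $\Psi_t-\psi_t=O(\sqrt\varepsilon)$. Define unitaries $J_t$ on $\mathfrak K$ by $(J_t\phi)(x)=\varepsilon^{-1/2}\phi((x-t)/\varepsilon)$. Then
$$a_l(t-\varepsilon\tau)=\varepsilon^{-1/2}a(J_t\varphi_{l,-\tau}),\qquad J_t=J_0\,e^{it\mathsf p/\varepsilon}.$$

For a bounded $X:\mathfrak h\to\mathcal H_n$, define
$$\mathcal A_t(X)\xi=(n!)^{-1/2}I_n\big((\Gamma(J_t)X\otimes1)\xi\big).$$
Thus if $Xv=Yv\otimes a^\dagger(\phi_1)\cdots a^\dagger(\phi_n)\Omega$, then $\mathcal A_t(X)=Y\,a^\dagger(J_t\phi_1)\cdots a^\dagger(J_t\phi_n)$. By (5),
$$\|\mathcal A_t(X)\xi\|_q\le(2q)^n\|(X\otimes(2q)^{\mathcal N})\xi\| .\tag{15}$$
For bounded $Y$ on $\mathfrak h$ we have $Y\mathcal A_t(X)=\mathcal A_t(YX)$. The commutation relations give
$$a^\dagger(J_t\phi)\mathcal A_t(X)=\mathcal A_t(a^\dagger(\phi)X),\qquad[a(J_t\phi),\mathcal A_t(X)]=\mathcal A_t(a(\phi)X).\tag{16}$$

**Lemma 8.** Assume (II), and put $\chi_t=\chi^{f(t)}$. Then $a_j(t)\Psi_t=O(1)$ and
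$$\mathcal D\Psi_t=i\,\mathcal A_t(\chi_t)\Psi_t+o_1(1).\tag{17}$$

*Proof.* Formula (11) holds with $R$ replaced by $R(\cdot/\varepsilon)$. Since $R$ and $\hat g$ are bounded and $\hat f$ is integrable, $\sigma$ is uniformly bounded. Hence $\eta_j=O(1)$, which gives the first claim.

Next we show that $\int_0^T\sigma=o(\sqrt\varepsilon)$. The squared $L^2$ norm of the first term of $\sigma$ is at most
$$\frac{\varepsilon}{2\pi}\int\frac{\|\hat g(\omega)-1\|^2}{\omega^2}\,\big|\widehat{f'}(\omega/\varepsilon)\big|^2d\omega=o(\varepsilon),$$
by dominated convergence. For the other two terms, split at $t=L\varepsilon$ and use Cauchy–Schwarz:
$$\int_0^T\|R(t/\varepsilon)\|\,dt\le L\varepsilon\|R\|_\infty+\sqrt{T\varepsilon}\,\|R\|_{L^2(L,\infty)} .$$
This is $o(\sqrt\varepsilon)$, since $L$ is arbitrary.

By (9),
$$W_{t,r}[B_l(r),B_k(r)]\Psi_r=[B_l(t),B_k(t)]\Psi_t+O(\sqrt{t-r}).$$
By (6), dropping the last term in (11) causes an error whose squared $q$-norm is at most
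$$c\int_0^Ts\,\|R(s/\varepsilon)\|^2ds=c\,\varepsilon\int_0^{T/\varepsilon}\varepsilon\tau\,\|R(\tau)\|^2d\tau=o(\varepsilon).$$
Extending the integral over $r$ to $(-\infty,t]$ then causes an error $O(\sqrt\varepsilon\,\|R\|_{L^2(t/\varepsilon,\infty)})$, which is $o_1(\sqrt\varepsilon)$. We conclude that
$$\eta_j(t)=\sqrt\varepsilon\;a^\dagger(J_tr_{jkl})\,[B_l(t),B_k(t)]\Psi_t+o_1(\sqrt\varepsilon).$$
Insert this in (10), use $a_m^\dagger(t)=\varepsilon^{-1/2}a^\dagger(J_t\varphi_m)$, and compare with (2). ∎

**The corrector.** Fix $\delta>0$ and put $Z_t=(h_2-i\delta)^{-1}\chi_t$. Both $Z_t$ and $d\Gamma(\mathsf p)Z_t$ are bounded operators, smooth in $t$. Hence $\Xi_t=\varepsilon\mathcal A_t(Z_t)\Psi_t$ is $C^1$ in $\mathcal S$, and $\Xi_t=O(\varepsilon)$. Here constants may depend on $\delta$.

Since $\dot\Psi_t=O(\varepsilon^{-1/2})$,
$$\dot\Xi_t=i\,\mathcal A_t(d\Gamma(\mathsf p)Z_t)\Psi_t+O(\sqrt\varepsilon).$$
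In $H(t)\Xi_t$, the constant and linear terms of $H(t)$ contribute $O(\sqrt\varepsilon)$. By (16), the scattering term contributes
$$\mathcal A_t\big(E_{jk}a^\dagger(\varphi_j)a(\varphi_k)Z_t\big)\Psi_t+\varepsilon E_{jk}\,a_j^\dagger(t)\mathcal A_t(Z_t)\,a_k(t)\Psi_t .$$
The last term is $O(\sqrt\varepsilon)$, because $a_k(t)\Psi_t=O(1)$. Thus $\mathcal D\Xi_t=i\mathcal A_t(h_2Z_t)\Psi_t+O(\sqrt\varepsilon)$.

Since $h_2Z_t=\chi_t+i\delta Z_t$, equation (17) gives
$$\mathcal D(\Psi_t-\Xi_t)=\mathcal A_t(\delta Z_t)\Psi_t+o_1(1).$$
By (7), (15) and $\Psi_t-\psi_t=O(\sqrt\varepsilon)$,
$$\limsup_{\varepsilon\to0}\ \sup_{t\le T}\|\psi_t-U_t^\varepsilon\psi_0\|\le4\int_0^T\big\|\big(\delta(h_2-i\delta)^{-1}\chi_t\otimes2^{\mathcal N}\big)\psi_t\big\|\,dt .$$
The operators $\delta(h_2-i\delta)^{-1}$ are contractions, and they converge strongly to $iP_0$ as $\delta\downarrow0$. If $P_0\chi_t=0$ for all $t$, the right side tends to $0$ by dominated convergence. This proves (WZ).

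Part 1 is immediate. For part 2, note that $\chi^z=0$ when $N=1$.

For part 3, let $Q=a^\dagger(\varphi_j)a(\varphi_j)$, a bounded positive operator on $\mathcal H_2$. Replacing $\mathsf E$ by $\mathsf E+s1$ replaces $h_2$ by $h_2+sQ$. For each $s$ at which this operator has a kernel, choose $\Phi_s\ne0$ in it. By self-adjointness, $(s-s')\langle\Phi_s,Q\Phi_{s'}\rangle=0$, so the vectors $Q^{1/2}\Phi_s$ are pairwise orthogonal.

These vectors are nonzero. Indeed, $Q^{1/2}\Phi_s=0$ would give $a(\varphi_j)\Phi_s=0$ for all $j$, hence $d\Gamma(\mathsf p)\Phi_s=0$, and $d\Gamma(\mathsf p)$ has no eigenvectors in $\mathcal H_2$. By separability there are only countably many such $s$. Part 1 applies to all other $s$. ∎

## 7. Proof of Theorem 4

**The kernel of $h_2$.** If $h_1b=0$, then $\omega\hat b(\omega)=\hat g(\omega)x$ for some $x\in\mathbb C^N$. By (II), $\hat b\in L^2$ forces $x=0$, so $b=0$.

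The operator $h_2$ is the identity on $\mathfrak h$ tensored with the restriction of $h_1\otimes1+1\otimes h_1$ to symmetric tensors. The spectral measure of a product vector is the convolution of the spectral measures of its factors. It has no atoms if one factor lies in the continuous subspace of $h_1$. Hence $\ker h_2$ is the closed span of the vectors $v\otimes a^\dagger(b)a^\dagger(\tilde b)\Omega$, with $b,\tilde b$ as in the theorem.

Fix such a pair, and write $\ell=\ell_b$ and $\tilde\ell=\ell_{\tilde b}$. Sufficiency follows from Theorem 3 and the identity
$$a(\tilde b)a(b)\,\chi^z=\nu^{-1}[\ell,\tilde\ell\,],\tag{18}$$
in which $\mathcal H_0$ is identified with $\mathfrak h$.

**Proof of (18).** For $\tau\ge0$ define the row vector $\mu_k(\tau)=\langle b,\varphi_{k,-\tau}\rangle$. It is square integrable because $F$ is bounded. Since $\varphi_{k,-\tau}=e^{-i\tau\mathsf p}\varphi_k$, the eigenvalue equation gives
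$$\mu'=-i\nu\mu+i\mu(0)\mathsf EC .$$
Put $\zeta=\nu^{-1}(\mu(0)\mathsf ER-i\mu)$. Then $\zeta'=-\mu$, so $\zeta\in H^1(0,\infty)$. Define $\tilde\mu,\tilde\zeta$ in the same way from $\tilde b$ and $-\nu$. By (2),
$$a(\tilde b)a(b)\chi^z=[B_l^z,B_k^z]\int_0^\infty\Big((\nu\zeta_k+i\mu_k)\tilde\mu_l+(-\nu\tilde\zeta_k+i\tilde\mu_k)\mu_l\Big)d\tau .$$
The commutator is antisymmetric in $k,l$. So the two terms with the factor $i$ cancel, and the expression equals
$$\nu[B^z_l,B^z_k]\int_0^\infty(\zeta_k\tilde\mu_l+\mu_k\tilde\zeta_l)\,d\tau=\nu\,\big[\tilde\zeta_l(0)B^z_l,\ \zeta_k(0)B^z_k\big].$$
Now $\nu\zeta(0)=-i\mu(0)(1+i\mathsf EV)$, and (4) gives $(1+i\mathsf EV)_{jk}B_k^z=-i(E_{j0}+E_{jk}z_k)$. Up to additive scalars, therefore, $\zeta_k(0)B_k^z=-\ell/\nu$ and $\tilde\zeta_l(0)B_l^z=\tilde\ell/\nu$. This proves (18).

**Proof of (3).** This inequality implies necessity. Take $f=0$ and $T=1$. Let $\Psi,\psi$ correspond to a unit vector $u$, and $\Psi',\psi'$ to a second unit vector $u'$. Put $b_t=a(J_tb)$ and $\tilde b_t=a(J_t\tilde b)$. The eigenvalue equations give
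$$[\mathcal D,b_t^\dagger]=\frac{i\nu}\varepsilon\,b_t^\dagger+\frac i{\sqrt\varepsilon}\,\ell^*,\qquad[\mathcal D,\tilde b_t^\dagger]=-\frac{i\nu}\varepsilon\,\tilde b_t^\dagger+\frac i{\sqrt\varepsilon}\,\tilde\ell^* .$$
Define the test vector
$$\Theta_t=\Big(b_t^\dagger\tilde b_t^\dagger+\frac{\sqrt\varepsilon}\nu\big(\tilde b_t^\dagger\ell^*-b_t^\dagger\tilde\ell^*\big)\Big)\Psi'_t .$$
Since $b\perp\tilde b$, we have $\|\Theta_0\|\to1$.

For any bounded $Y$ on $\mathfrak h$ we have $\mathcal D(Y\Psi'_t)=O(\varepsilon^{-1/2})$, because $a_j(t)\Psi_t'=O(1)$. In $\mathcal D\Theta_t$, the commutator terms of orders $\varepsilon^{-1}$ and $\varepsilon^{-1/2}$ cancel. By (17),
$$\mathcal D\Theta_t=b_t^\dagger\tilde b_t^\dagger\,\mathcal D\Psi'_t+O(1)=O(1)+o_1(1).$$
Hence $\|\Theta_s-U_s^\varepsilon\Theta_0\|\le cs+o(1)$ as $\varepsilon\to0$, uniformly for $s\le1$. By (7) and (17),
$$\begin{aligned}\langle U_t^\varepsilon\Theta_0,\ \Psi_t-U_t^\varepsilon\psi_0\rangle&=\int_0^t\langle U_s^\varepsilon\Theta_0,\mathcal D\Psi_s\rangle\,ds\\&=i\int_0^t\langle\Psi_s',\ \tilde b_sb_s\,\mathcal A_s(\chi^0)\Psi_s\rangle\,ds+O(t^2)+o(1).\end{aligned}$$

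For fixed $s$, the vectors $J_sb$ and $J_s\tilde b$ tend weakly to zero. So $b_s\xi\to0$ and $\tilde b_s\xi\to0$ in $\mathcal S$, first for finite sums of product vectors $\xi$, and then for all $\xi\in\mathcal S$ by density. Since $\Psi_s\to\psi_s$ in $\mathcal S$, also $b_s\Psi_s\to0$ and $\tilde b_s\Psi_s\to0$.

Commute both annihilators to the right using (16). Only the double contraction survives in the limit. By (18) and dominated convergence, the last integral tends to
$$\nu^{-1}\int_0^t\langle\psi_s',[\ell,\tilde\ell\,]\psi_s\rangle\,ds=t\,\nu^{-1}\langle u',[\ell,\tilde\ell\,]u\rangle+o(t).$$
Cauchy–Schwarz and optimisation over $u'$ give (3). ∎

## 8. Proof of Corollary 5

Since $g_0$ is real, $C$ is a real even multiple of the identity, so $V=\frac12$ in all three cases. Suppose that $b_0\ne0$ satisfies
$$\mathsf pb_0+\lambda\langle g_0,b_0\rangle g_0=\nu b_0 .\tag{19}$$
Then $\langle g_0,b_0\rangle\ne0$, because $\mathsf p$ has no eigenvectors. Taking complex conjugates in (19) shows that $b_0e_1$ and $\overline{b_0}e_2$ are eigenvectors of $h_1$ with eigenvalues $\nu$ and $-\nu$. After normalising them,
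$$[\ell_b,\ell_{\tilde b}]=\frac{|\langle g_0,b_0\rangle|^2}{\|b_0\|^2}\,[E_{10},E_{20}]\ne0 .$$
By (3), there is a unit vector $u$ such that $U_t^\varepsilon\,u\otimes\Omega\not\to U_t\,u\otimes\Omega$ for all small $t>0$. It remains to solve (19) in each case.

**1.** Here $C(t)=(1-|t|)_+$. The zeros of $\rho$ are $2\pi n$ for integers $n\ne0$, and $\kappa(2\pi n)=i/(2\pi n)$. So $\gamma=1/(2\pi)$. The function $b_0=(1-e^{-2\pi ix})1_{[0,1]}$ lies in $H^1(\mathbb R)$ and satisfies (19) with $\lambda=\nu=2\pi$.

**2.** Choose a real $\phi\in C_c^\infty(0,\infty)$ with $\int\phi=1$ and $\|\phi'\|>\|\phi\|$. Put
$$g_0=\phi+\phi'',\qquad b_0=\phi+i\phi' .$$
Then $(1-\mathsf p)b_0=g_0$ and $\langle g_0,b_0\rangle=\|\phi\|^2-\|\phi'\|^2$. So (19) holds with $\nu=1$ and $\lambda=(\|\phi\|^2-\|\phi'\|^2)^{-1}$. Replacing $\phi(x)$ by $L\phi(Lx)$ with $L$ large makes $|\lambda|$ arbitrarily small.

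The matrix elements considered in [7] include $\langle v\otimes e(g_\varepsilon*f),\,U_t^\varepsilon\,u\otimes\Omega\rangle$, with $f$ supported in $[0,\infty)$. Suppose they all converged to the corresponding matrix elements of $U_t$. Since $g_\varepsilon*f\to f$, totality of exponential vectors would give $\langle U_t\,u\otimes\Omega,\,U_t^\varepsilon\,u\otimes\Omega\rangle\to1$. For unit vectors this implies norm convergence, a contradiction.

**3.** Put $\nu=\coth(\pi/\lambda)$ and $\hat b_0(\omega)=1_{[-1,1]}(\omega)/(\nu-\omega)$. Then $(\nu-\mathsf p)b_0=g_0$ and
$$\langle g_0,b_0\rangle=\frac1{2\pi}\log\frac{\nu+1}{\nu-1}=\frac1\lambda ,$$
which gives (19). ∎
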